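\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{cite, hyperref, url}
\usepackage{tikz, float}
\usepackage{amsfonts, amssymb, amsmath, amsthm}
\numberwithin{equation}{section}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bsat}{\mathrm{sat}_{k}(n,\textup{Berge-}\mathcal{F})}
\newcommand{\Sat}{\mathrm{Sat}}

\title{Linear saturation for Berge families and for sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a family $\cF$ of graphs, a $k$-uniform hypergraph is Berge-$\cF$-saturated if it is edge-maximal subject to containing no Berge copy of a member of $\cF$. Let $\bsat$ be the least number of hyperedges in such a hypergraph on $n$ vertices. English, Gordon, Graber, Methuku, and Sullivan conjectured that $\bsat=O(n)$ for every finite family $\cF$, and Xie recently proved this for a single forbidden graph. We prove the full conjecture, and show that it holds for infinite families as well. We also prove that the saturation function of every forbidden sequence is either bounded or linear, as conjectured by Anand, Geneson, Kaustav, and Tsai. Both proofs use structures analogous to the lanterns that Liu introduced for induced poset saturation.
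\end{abstract}

\maketitle

\section{Introduction}
A hypergraph $\cH$ \textit{contains a Berge copy} of a graph $F$ if there are injections $f:V(F)\to V(\cH)$ and $\phi:E(F)\to E(\cH)$ such that $f(x),f(y)\in\phi(xy)$ for every $xy\in E(F)$. Let $\cF$ be a nonempty family of forbidden graphs.\footnote{Every forbidden graph is finite and simple, has at least one edge, and has no isolated vertices. The last assumption is the usual convention~\cite{english2019linearity,english2024cliques}. For a finite family it changes nothing once $n$ is large.} We call $\cH$ \textit{Berge-$\cF$-free} if it contains no Berge copy of any $F\in\cF$. A $k$-uniform hypergraph $\cH$ is \textit{Berge-$\cF$-saturated} if
\begin{itemize}
\item $\cH$ is Berge-$\cF$-free, and
\item adding any further $k$-subset of $V(\cH)$ as a hyperedge destroys this property.
\end{itemize}
The \textit{Berge saturation number} $\bsat$ is the least number of hyperedges in a Berge-$\cF$-saturated $k$-uniform hypergraph on $n$ vertices.

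For $k=2$ this is the graph saturation problem of Erd\H{o}s, Hajnal, and Moon~\cite{erdos1964problem}, for which K\'{a}szonyi and Tuza~\cite{kaszonyi1986saturated} proved a general linear upper bound. For larger $k$, Pikhurko~\cite{pikhurko1999minimum} showed that every finite family of $k$-uniform hypergraphs has saturation number $O(n^{k-1})$. In particular, $\bsat=O(n^{k-1})$ for finite $\cF$. English, Gordon, Graber, Methuku, and Sullivan~\cite{english2019saturation}, who began the study of Berge saturation, predicted that the exponent does not depend on the uniformity.

\begin{conjecture}[{\cite[Conjecture 6.3]{english2019saturation}}]
\label{cje1}
For every fixed $k$ and every fixed finite family $\cF$ of graphs, $\bsat=O(n)$.
\end{conjecture}

Subsequent work has concentrated on a single forbidden graph $F$. English, Gerbner, Methuku, and Tait~\cite{english2019linearity} proved the linear bound when $3\leq k\leq5$, and also when the vertex cover number of $F$ exceeds $k$. Gerbner, Patk\'{o}s, Tuza, and Vizer~\cite{gerbner2022saturation} proved it for several classes of graphs, including the regular and the complete multipartite ones. English, Kritschgau, Nahvi, and Sprangel~\cite{english2024cliques} found the asymptotics for cliques and gave further sufficient conditions for linearity. Very recently, Xie~\cite{xie2026linear} proved the linear bound for every single graph and every $k$. This does not imply Conjecture~\ref{cje1}, because a hypergraph that is saturated for one member of $\cF$ may contain a Berge copy of another. Our main result proves the conjecture, and it does not require the family to be finite.

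\begin{theorem}
\label{thm1}
Let $k\geq2$ and let $\cF$ be any nonempty family of forbidden graphs, finite or infinite. Then there is a constant $C_{k,\cF}$ such that, for all $n\in\mathbb{N}$,
\begin{equation*}
\bsat\leq C_{k,\cF}\,n.
\end{equation*}
\end{theorem}

Our second result concerns the corresponding question for sequences. Let $u$ be a nonempty finite sequence with $r$ distinct letters. A sequence $s$ \textit{contains} $u$ if some subsequence of $s$ is obtained from $u$ by renaming the letters injectively, and is \textit{$u$-free} otherwise. It is \textit{$r$-sparse} if equal letters are always at least $r$ positions apart. A sequence over the alphabet $[n]$ is \textit{$u$-saturated} if it is $r$-sparse and $u$-free, while inserting any letter of $[n]$ at any position destroys one of these two properties. Let $\Sat(u,n)$ be the least length of such a sequence.

Anand, Geneson, Kaustav, and Tsai~\cite{anand2025sequence} introduced this function and showed that it is either bounded or at least $n$. They proposed the following analogue of the dichotomy of Fulek and Keszegh~\cite{fulek2021saturation} for $0$-$1$ matrices.

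\begin{conjecture}[\cite{anand2025sequence}]
\label{cje2}
For every sequence $u$, either $\Sat(u,n)=O(1)$ or $\Sat(u,n)=\Theta(n)$.
\end{conjecture}

They proved it for sequences with two distinct letters, and Kanungo~\cite{kanungo2025upper} obtained linear bounds for further classes of sequences. For general $u$, Klazar's bound~\cite{klazar1992general} on the length of $r$-sparse $u$-free sequences gives $\Sat(u,n)\leq n\,2^{\alpha(n)^{O(1)}}$, where $\alpha$ is the inverse Ackermann function. The conjecture is still recorded as open in~\cite{boskovic2026saturation}. We prove it with an explicit constant.

\begin{theorem}
\label{thm2}
Let $u$ be a sequence of length $\ell\geq1$ with $r$ distinct letters. Then, for all $n\in\mathbb{N}$,
\begin{equation*}
\Sat(u,n)\leq r\ell^{2}(4r\ell)^{r}\,n.
\end{equation*}
Consequently, either $\Sat(u,n)=O(1)$ or $\Sat(u,n)=\Theta(n)$.
\end{theorem}

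Both proofs share their broad outline with an argument of Liu~\cite{liu2024induced}, who showed that complete bipartite posets have at most linear induced saturation number. Liu attaches ``lanterns'' to a core of bounded size. A lantern is a bundle of parallel chains, one fewer than the forbidden poset needs, so almost any new set supplies the missing piece. The few remaining sets are handled greedily. Our lanterns are bundles of hyperedges in Theorem~\ref{thm1} and bundles of monotone runs in Theorem~\ref{thm2}.

For an arbitrary family $\cF$, the right core and the right number of hyperedges per lantern cannot be read off from one forbidden graph. The main new step is to find them inside an infinite $\cF$-free graph. The finite ingredients have close precedents. Bundles of hyperedges of the same shape appear in~\cite{english2019linearity,english2024cliques}, and Lemma~\ref{lem2} is a variant of the degeneracy argument in~\cite{english2019linearity}, on which Xie~\cite{xie2026linear} also builds. Concatenations of monotone runs are the binary formations of Geneson, Prasad, and Tidor~\cite{geneson2014bounding}, who combined them with the Erd\H{o}s--Szekeres theorem to bound extremal functions.

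We prove Theorem~\ref{thm1} in Section~\ref{proofofthm1} and Theorem~\ref{thm2} in Section~\ref{proofofthm2}. The two sections can be read independently.

\subsection*{Notations}
We write $[a,b]=\{i\in\mathbb{Z}:a\leq i\leq b\}$ and $[n]=[1,n]$. Auxiliary graphs may be countably infinite, and subgraphs need not be induced. A graph is \textit{$\cF$-free} if none of its subgraphs is isomorphic to a member of $\cF$. A \textit{clique} is a finite, possibly empty, set of pairwise adjacent vertices. Every vertex counts as a common neighbor of the empty set. For graphs $G,T$ and $A\subseteq V(G)$, the graph $G\oplus_{A}T$ is the disjoint union of $G$ and $T$ together with all edges between $A$ and $V(T)$. Finally, $T_{\infty}$ is the countable tree in which every vertex has infinite degree.

\section{A linear upper bound for $\bsat$}
\label{proofofthm1}
Fix $k\geq2$ and a nonempty family $\cF$ of forbidden graphs.

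\subsection{Construction of a Berge-$\cF$-free hypergraph}
We first define a hypergraph with linearly many hyperedges, and then give a condition under which it is Berge-$\cF$-free.

\begin{definition}
\label{def1}
Let $A$ and $B$ be disjoint finite sets with $\lvert B\rvert=k-1$. The \textbf{lantern} $\cL(A,B)$ consists of the $\lvert A\rvert$ hyperedges $B\cup\{a\}$ with $a\in A$.
\end{definition}

Let $G_{0}$ be a finite graph, possibly without vertices, and let $A\subseteq V(G_{0})$. Put
\begin{equation*}
c:=\lvert V(G_{0})\rvert+(k-2)\left(\lvert E(G_{0})\rvert+1\right).
\end{equation*}
For $n\geq c$, we define a $k$-uniform hypergraph $\cH_{n}(G_{0},A)$ on a set of $n$ vertices that contains $V(G_{0})$, see Figure~\ref{fig1}.
\begin{itemize}
\item For every $e\in E(G_{0})$, take a set $P_{e}$ of $k-2$ new vertices and add the hyperedge $e\cup P_{e}$. The sets $P_{e}$ are pairwise disjoint.
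\item Split the remaining vertices into \textit{blocks} of size $k-1$, leaving at most $k-2$ vertices over. For every block $B$, add the lantern $\cL(A,B)$.
\end{itemize}
At most $c$ vertices lie outside the blocks, and there are at most $\lvert E(G_{0})\rvert+\lvert A\rvert n$ hyperedges.

\begin{figure}[H]
\centering
\begin{tikzpicture}[scale=0.7]
\draw[rounded corners] (-4,2.2) rectangle (4,3.9);
\node at (-3.3,3.05){$G_{0}$};
\draw[dashed] (0,3) ellipse (2.1 and 0.5);
\node at (2.6,3.05){$A$};
\foreach \a in {-1.3,0,1.3}{
  \fill (\a,3) circle (3pt);
  \foreach \b in {-5,-1.5,5}{\draw[thick] (\a,3)--(\b,0.4);}
}
\foreach \b in {-5,-1.5,5}{
  \draw[thick] (\b,0) ellipse (1 and 0.4);
  \foreach \x in {-0.5,0,0.5}{\fill (\b+\x,0) circle (2.5pt);}
}
\node at (1.75,0){$\dots$};
\end{tikzpicture}
\caption{The lanterns of $\cH_{n}(G_{0},A)$ for $k=4$ and $\lvert A\rvert=3$. Each segment represents one hyperedge $B\cup\{a\}$.}
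\label{fig1}
\end{figure}

A lantern with $t$ hyperedges carries at most $t$ edges of a Berge copy, so a connected graph carried by it has at most $t+1$ vertices. The next definition asks a graph to have room for all such pieces.

\begin{definition}
\label{def2}
A clique $A$ of size $t$ in a graph $G$ is \textbf{rich} if, for every $A'\subseteq A$ and every finite $Z\subseteq V(G)$, there is a set $Q\subseteq V(G)\backslash(Z\cup A')$ such that $A'\cup Q$ is a clique of size $t+1$.
\end{definition}

\begin{lemma}
\label{lem1}
Let $G$ be an infinite $\cF$-free graph in which every vertex has infinite degree, and let $A$ be a rich clique in $G$. If $G_{0}$ is a finite subgraph of $G$ with $A\subseteq V(G_{0})$, then $\cH_{n}(G_{0},A)$ is Berge-$\cF$-free for all $n\geq c$.
\end{lemma}
\begin{proof}
Suppose that $\cH_{n}(G_{0},A)$ contains a Berge copy of some $F\in\cF$, and identify the vertices of $F$ with their images. We embed $F$ into $G$, which gives a contradiction.

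Map every vertex of $V(F)\cap V(G_{0})$ to itself. A hyperedge that contains two vertices $x,y\in V(G_{0})$ must be $e\cup P_{e}$ with $e=xy\in E(G_{0})$. Hence every edge of $F$ inside $V(G_{0})$ is an edge of $G$.

We now embed the components of $F-V(G_{0})$ one at a time. Let $K$ be the vertex set of the next component, and let $A'$ be the set of vertices of $V(G_{0})$ that have a neighbor in $K$ in the graph $F$. Let $Z$ consist of $V(G_{0})$ and all vertices of $G$ used so far. Since $F$ has no isolated vertices, the edges of $F$ that meet $K$ form a connected graph on $K\cup A'$ with at least one edge. Deleting $V(G_{0})$ from a hyperedge leaves a set $P_{e}$ or a block, and these sets are pairwise disjoint. Thus $K$ lies inside one of them.\\
\textbf{Case 1:} $K\subseteq P_{e}$ for some $e\in E(G_{0})$.\\
Only one hyperedge meets $K$, so exactly one edge of $F$ meets $K$. Either $K$ is a single vertex with one neighbor $x\in V(G_{0})$, or $K$ spans an isolated edge of $F$. In the first situation, map $K$ to a neighbor of $x$ in $G$ outside $Z$. In the second, map $K$ to an edge of $G-Z$. Both choices exist because $G$ is infinite and all its degrees are infinite.\\
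\textbf{Case 2:} $K\subseteq B$ for some block $B$.\\
The only hyperedges that meet $K$ are those of $\cL(A,B)$. Therefore $A'\subseteq A$, and at most $\lvert A\rvert$ edges of $F$ meet $K$. By connectivity, $\lvert K\rvert+\lvert A'\rvert\leq\lvert A\rvert+1$. The set $Q$ that Definition~\ref{def2} provides for $A'$ and $Z$ thus has at least $\lvert K\rvert$ elements. Since $A'\cup Q$ is a clique, any injection of $K$ into $Q$ extends the embedding.
\end{proof}

\subsection{Completion to a saturated hypergraph}
The hypergraph $\cH_{n}(G_{0},A)$ need not be saturated. We show that only linearly many hyperedges can be added to it, provided that joining some forest to $A$ creates a forbidden graph.

\begin{lemma}
\label{lem2}
Let $G_{0}$ be a finite graph, let $A\subseteq V(G_{0})$, and let $T$ be a nonempty finite forest such that $G_{0}\oplus_{A}T$ is not $\cF$-free. Then every Berge-$\cF$-free $k$-uniform hypergraph $\cH$ that is obtained from $\cH_{n}(G_{0},A)$ by adding hyperedges has $O(n)$ hyperedges. The implied constant depends only on $k$, $G_{0}$, and $T$.
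\end{lemma}
\begin{proof}
Let $W$ be the union of the blocks, and let $\mathcal{N}$ be the set of added hyperedges. Choose a graph $\Gamma$ on $W$ with as many edges as possible, subject to the existence of an injection $\phi:E(\Gamma)\to\mathcal{N}$ with $e\subseteq\phi(e)$ for all $e\in E(\Gamma)$. If $h\in\mathcal{N}$ is not in the image of $\phi$, then $h\cap W$ is a clique of $\Gamma$. Otherwise a missing pair could be added to $\Gamma$ and assigned to $h$.

Put $D:=(k-1)\lvert V(T)\rvert$. We claim that $\Gamma$ has no nonempty subgraph $\Gamma'$ of minimum degree at least $D$. Suppose it does. Order $V(T)$ so that every vertex has at most one earlier neighbor, and embed $T$ into $\Gamma'$ in this order. Before each step, the blocks already visited cover fewer than $D$ vertices, so the next vertex can be placed in a new block. We obtain a copy of $T$ in $\Gamma$ whose vertices $x$ lie in distinct blocks $B_{x}$. Now assign
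\begin{itemize}
\item the hyperedge $e\cup P_{e}$ to each edge $e$ of $G_{0}$,
\item the hyperedge $B_{x}\cup\{a\}$ to each pair $ax$ with $a\in A$ and $x$ in the copy of $T$, and
\item the hyperedge $\phi(e)$ to each edge $e$ of the copy of $T$.
\end{itemize}
These hyperedges are distinct. So $\cH$ contains a Berge copy of $G_{0}\oplus_{A}T$, and hence of a member of $\cF$. This contradiction proves the claim.

By the claim, $W$ can be ordered so that every vertex has fewer than $D$ later neighbors in $\Gamma$. Thus $\Gamma$ has at most $Dn$ edges and at most $2^{D}n+1$ cliques. At most $2^{c}$ hyperedges have any given intersection with $W$. Altogether,
\begin{equation*}
\lvert E(\cH)\rvert\leq\lvert E(G_{0})\rvert+\lvert A\rvert n+Dn+2^{c}\left(2^{D}n+1\right).\qedhere
\end{equation*}
\end{proof}

\subsection{Choice of the core}
It remains to find a pair $(G_{0},A)$ to which both lemmas apply. We do this indirectly. Throughout this subsection we assume that
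\begin{equation}
\label{eq1}
\sup_{n\in\mathbb{N}}\frac{\bsat}{n}=\infty.
\end{equation}

\begin{lemma}
\label{lem3}
The tree $T_{\infty}$ is $\cF$-free. Moreover, let $G$ be an infinite $\cF$-free graph in which every vertex has infinite degree, and let $A$ be a rich clique in $G$. Then $G\oplus_{A}T_{\infty}$ is $\cF$-free.
\end{lemma}
\begin{proof}
Suppose that the second statement fails. Forbidden graphs are finite, so there are a finite subgraph $G_{0}$ of $G$ with $A\subseteq V(G_{0})$ and a nonempty finite forest $T$ such that $G_{0}\oplus_{A}T$ is not $\cF$-free. For every $n\geq c$, the hypergraph $\cH_{n}(G_{0},A)$ is Berge-$\cF$-free by Lemma~\ref{lem1}. Add hyperedges to it, keeping this property, until it is saturated. By Lemma~\ref{lem2} the result has $O(n)$ hyperedges, contrary to~\eqref{eq1}.

If the first statement fails, the same argument applies with $G_{0}$ the graph without vertices and $A=\emptyset$. Here Lemma~\ref{lem1} is not needed, since $\cH_{n}(G_{0},A)$ has no hyperedges.
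\end{proof}

\begin{lemma}
\label{lem4}
There is an infinite $\cF$-free graph $G$ such that the common neighborhood of every rich clique in $G$ contains a copy of $T_{\infty}$.
\end{lemma}
\begin{proof}
We build countable $\cF$-free graphs $G_{1}\subseteq G_{2}\subseteq\cdots$, starting from $G_{1}:=T_{\infty}$, which is $\cF$-free by Lemma~\ref{lem3}. At step $i$ we consider a finite set $A_{i}\subseteq V(G_{i})$ and put
\begin{equation*}
G_{i+1}:=\left\{
\begin{array}{ll}
G_{i}\oplus_{A_{i}}T_{\infty}&\text{if this graph is $\cF$-free},\\
G_{i}&\text{otherwise}.
\end{array}\right.
\end{equation*}
To specify the sets $A_{i}$, fix a surjection $i\mapsto(p_{i},q_{i})$ from $\mathbb{N}$ onto $\mathbb{N}^{2}$ with $p_{i}\leq i$. Enumerate the finite subsets of $V(G_{p})$ as soon as $G_{p}$ is defined, and let $A_{i}$ be the $q_{i}$-th finite subset of $V(G_{p_{i}})$.

Let $G:=\bigcup_{i}G_{i}$. Every finite subgraph of $G$ lies in some $G_{i}$, so $G$ is $\cF$-free. Every vertex of $G$ lies in a copy of $T_{\infty}$, so all degrees are infinite. Furthermore, every finite subset of $V(G)$ equals $A_{i}$ for some $i$.

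Now let $A$ be a rich clique in $G$, say $A=A_{i}$. By Lemma~\ref{lem3}, the graph $G\oplus_{A}T_{\infty}$ is $\cF$-free, and hence so is its subgraph $G_{i}\oplus_{A}T_{\infty}$. Therefore a copy of $T_{\infty}$ was joined to $A$ at step $i$.
\end{proof}

Fix a graph $G$ as in Lemma~\ref{lem4}. Call a clique of $G$ \textit{wide} if it has infinitely many common neighbors. Every subset of a wide clique is wide.

\begin{lemma}
\label{lem5}
Let $A$ be a rich clique in $G$, and let $Z\subseteq V(G)$ be finite. Then there are distinct vertices $x,y\notin Z\cup A$ such that $A\cup\{x\}$ is a wide clique and $A\cup\{x,y\}$ is a clique.
\end{lemma}
\begin{proof}
Take a copy of $T_{\infty}$ in the common neighborhood of $A$, and let $x\notin Z$ be one of its vertices. The infinitely many neighbors of $x$ in this tree are common neighbors of $A\cup\{x\}$. Let $y$ be one of them outside $Z$.
\end{proof}

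\begin{lemma}
\label{lem6}
Every wide clique in $G$ is rich.
\end{lemma}
\begin{proof}
Let $A$ be a wide clique of size $t\geq0$, and assume by induction that all wide cliques of size less than $t$ are rich. Let $A'\subseteq A$ and let $Z\subseteq V(G)$ be finite. We have to extend $A'$ to a clique of size $t+1$ using vertices outside $Z$.\\
\textbf{Case 1:} $A'=A$.\\
Since $A$ is wide, it has a common neighbor outside $Z$, which gives the extension. For $t=0$ this is the only case.\\
\textbf{Case 2:} $\lvert A'\rvert\leq t-1$.\\
By the induction hypothesis and Lemma~\ref{lem5}, every wide clique of size less than $t$ extends to a larger wide clique by one vertex outside $Z$. Starting from the wide clique $A'$, we do this $t-1-\lvert A'\rvert$ times and reach a wide clique $A''$ of size $t-1$. The clique $A''$ is rich, again by the induction hypothesis. So Lemma~\ref{lem5} gives $x,y\notin Z$ such that $A''\cup\{x,y\}$ is a clique of size $t+1$.
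\end{proof}

\subsection{Proof of Theorem~\ref{thm1}}
\begin{proof}[Proof of Theorem~\ref{thm1}]
Suppose that~\eqref{eq1} holds, and let $G$ be the graph from Lemma~\ref{lem4}. The empty clique is wide because $G$ is infinite. By Lemmas~\ref{lem6} and~\ref{lem5}, every wide clique is contained in a larger wide clique. Hence $G$ has cliques of every finite size, and so it contains every finite graph. This is impossible, since $G$ is $\cF$-free and $\cF$ is nonempty. Thus $\bsat/n$ is bounded.
\end{proof}

\begin{remark}
\label{rem1}
It follows that $\bsat$ is either $O(1)$ or $\Theta(n)$. Indeed, suppose that some Berge-$\cF$-saturated $k$-uniform hypergraph has at least $k$ isolated vertices. It stays saturated when more isolated vertices are added, because a permutation of the isolated vertices moves any $k$-set into the original vertex set. In this case $\bsat$ is bounded. Otherwise $\bsat\geq(n-k+1)/k$ for all $n$.
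\end{remark}

\begin{remark}
\label{rem2}
The proof gives no explicit value of $C_{k,\cF}$. It also does not settle the conjecture of English, Gerbner, Methuku, and Tait~\cite[Conjecture 3.1]{english2019linearity} that Berge copies of an $r$-uniform hypergraph with $3\leq r<k$ have saturation number $O(n^{r-1})$.
\end{remark}

\section{Proof of Theorem~\ref{thm2}}
\label{proofofthm2}
Fix a sequence $u$ of length $\ell\geq1$ with $r$ distinct letters. We use the Erd\H{o}s--Szekeres theorem~\cite{erdos1935combinatorial}, which states that every sequence of more than $(r-1)^{2}$ distinct integers has a monotone subsequence of length $r$. We also need the following standard bound.

\begin{proposition}
\label{pro1}
Let $q\in\mathbb{N}$. Every $r$-sparse $u$-free sequence with at most $q$ distinct letters has length less than $r\ell q^{r}$.
\end{proposition}
\begin{proof}
Otherwise the sequence has $\ell q^{r}$ disjoint segments of $r$ consecutive terms, and each segment consists of $r$ distinct letters. Some $\ell$ of these segments are identical. Rename the letters of $u$ as the letters of this segment, and take the $i$-th term of $u$ from the $i$-th of the identical segments. This gives a copy of $u$, a contradiction.
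\end{proof}

A \textit{run} on a finite set $X\subseteq\mathbb{N}$ lists the elements of $X$ in increasing or in decreasing order. For $d\geq0$, a \textit{$d$-lantern} on $X$ is a concatenation of $d$ runs on $X$. The $0$-lantern is the empty sequence, which is $u$-free. A lantern on $[r]$ with at least $\ell$ runs contains $u$, as we can take the $i$-th term of $u$ from the $i$-th run. Let $d\leq\ell-1$ be the largest integer for which some $d$-lantern $L$ on $[r]$ is $u$-free, and fix such an $L$.

Let $n\in\mathbb{N}$. For $i\in[d+1]$ put
\begin{equation*}
I_{i}:=\left[(i-1)r+1,\;n-(i-1)r\right],
\end{equation*}
which may be empty. Let $\sigma$ be the concatenation of $d$ runs, where the $i$-th run is on $I_{i}$ and has the same direction as the $i$-th run of $L$. Thus $\sigma$ is a $d$-lantern on $[n]$ whose runs have been trimmed at both ends.

\begin{lemma}
\label{lem7}
The sequence $\sigma$ is $r$-sparse and $u$-free.
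\end{lemma}
\begin{proof}
No run repeats a letter. Suppose that a letter $x$ occurs in the $i$-th run and in a later run. Then $x\in I_{i+1}$, so $I_{i}$ has at least $r$ elements smaller than $x$ and at least $r$ elements larger than $x$. At least $r$ terms therefore follow $x$ within the $i$-th run. Hence $\sigma$ is $r$-sparse.

A copy of $u$ uses exactly $r$ letters. If we restrict $\sigma$ to any $r$ letters and rename them $1,\dots,r$ in increasing order, we obtain a subsequence of $L$. Hence $\sigma$ is $u$-free.
\end{proof}

Starting from $\sigma$, insert letters of $[n]$ one at a time for as long as the sequence can be kept $r$-sparse and $u$-free. By Proposition~\ref{pro1} this process stops, and it produces a $u$-saturated sequence $s$. The original terms of $\sigma$ cut the inserted terms into $\lvert\sigma\rvert+1$ possibly empty segments, which we call \textit{gaps}. Here $\lvert\sigma\rvert$ denotes the length of $\sigma$.

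\begin{lemma}
\label{lem8}
Every gap contains at most $4r\ell$ distinct letters.
\end{lemma}
\begin{proof}
Fix a gap, and let $X$ be the set of letters of $I_{d+1}$ that occur in it. Every letter of $X$ occurs exactly once in each run of $\sigma$. Suppose that $\lvert X\rvert>2(r-1)^{2}$.

At most one run of $\sigma$ has terms on both sides of the gap. If there is such a run, split $X$ into two classes according to the side on which a letter occurs in that run, and let $X'$ be a largest class. If there is none, let $X':=X$. In both situations $\lvert X'\rvert>(r-1)^{2}$, and in each run of $\sigma$ the letters of $X'$ all occur on the same side of the gap.

Choose one occurrence inside the gap for each letter of $X'$. By the Erd\H{o}s--Szekeres theorem, some $r$ of these occurrences form a run on a set $Y\subseteq X'$. Restricting the runs of $\sigma$ to $Y$ gives $d$ further runs on $Y$, each lying entirely before or entirely after the gap. So $s$ has a $(d+1)$-lantern on $Y$ as a subsequence. By the maximality of $d$, this lantern contains $u$, a contradiction.

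Hence $\lvert X\rvert\leq2(r-1)^{2}$. At most $2dr$ letters of $[n]$ lie outside $I_{d+1}$. Since $r\leq\ell$ and $d<\ell$, the gap has at most $2(r-1)^{2}+2dr\leq4r\ell$ distinct letters.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Every gap consists of consecutive terms of $s$, so it is $r$-sparse and $u$-free. By Lemma~\ref{lem8} and Proposition~\ref{pro1}, its length is at most $r\ell(4r\ell)^{r}-1$. The number of gaps is $\lvert\sigma\rvert+1\leq dn+1\leq\ell n$. Therefore
\begin{equation*}
\Sat(u,n)\leq\lvert s\rvert\leq\lvert\sigma\rvert+\left(\lvert\sigma\rvert+1\right)\left(r\ell(4r\ell)^{r}-1\right)\leq r\ell^{2}(4r\ell)^{r}\,n.
\end{equation*}

The dichotomy now follows from the observation of~\cite{anand2025sequence} mentioned in the introduction, whose proof we recall. If some $u$-saturated sequence omits a letter of its alphabet, then it stays $u$-saturated over every larger alphabet, because all unused letters behave alike. In this case $\Sat(u,n)=O(1)$. Otherwise $\Sat(u,n)\geq n$ for all $n$, and thus $\Sat(u,n)=\Theta(n)$.
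\end{proof}

\end{document}
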